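\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Bielliptic quotients of $X_0(N)$\\ through fixed points and reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bars, Kamel and Schweizer classified the bielliptic Atkin-Lehner quotients of $X_0(N)$ for $N$ not square-free. We give a shorter proof, which starts from the same lists of levels and can then be checked by hand. It needs no splitting of Jacobians, no canonical equations and no tables of elliptic curves.
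\end{abstract}

\section{Introduction}

A curve of genus at least two is {\bf bielliptic} when it is a double cover of a curve of genus one. The covering involution is then also called bielliptic. It need not be defined over the ground field. Together with the hyperelliptic curves, these are the only curves of genus at least two that can have infinitely many quadratic points \cite{HS}.

Let $B(N)$ be the Atkin-Lehner group of $X_0(N)$. The bielliptic curves $X_0(N)/W$ were found in \cite{Ba1} for $W=1$, in \cite{Jeon} for $W=\langle w_N\rangle$, in \cite{BG1,BG2} for $W=B(N)$, and in \cite{BGK} for square-free $N$. Bars, Kamel and Schweizer settled all other cases. In the statement, $(N;a,b)$ stands for $X_0(N)/\langle w_a,w_b\rangle$, and $(N;a)$ for $X_0(N)/w_a$.

\begin{teo}[{\cite[Theorem 1.1]{BKS}}]\label{main}
Let $N$ be neither square-free nor a prime power, and let $W$ be a subgroup of $B(N)$ other than $1$, $\langle w_N\rangle$ and $B(N)$. Suppose that $X_0(N)/W$ has genus at least $2$. It is bielliptic exactly in the following cases.
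\begin{enumerate}
\item $W$ has index $2$ and $N$ is one of
\begin{gather*}
40,48,52,63,68,72,75,76,80,96,98,99,100,108,124,188\qquad(|W|=2),\\
84,90,120,126,132,140,150,156,220\qquad(|W|=4).
\end{gather*}
Here the curve is a double cover, over $\Q$, of the elliptic curve $X_0^*(N)=X_0(N)/B(N)$.
\item The curve is one of the following $29$.
$$\begin{array}{|c|l|}\hline
\text{Genus}&\text{Curves}\\ \hline
2&(44;4),\ (60;20),\ (60;4,3)\\
3&(56;8),\ (60;4)\\
4&(60;3),\ (60;5),\ (112;7),\ (168;3,56)\\
5&(84;4),\ (88;11),\ (90;9),\ (117;9),\ (120;15),\ (126;63),\\
 &(168;8,7),\ (168;7,24),\ (180;4,9),\ (184;23),\ (252;4,63)\\
6&(104;8),\ (168;8,3)\\
7&(120;24),\ (136;8),\ (252;9,7)\\
9&(126;9),\ (171;9),\ (252;4,9)\\
10&(176;16)\\ \hline
\end{array}$$
\end{enumerate}
\end{teo}

The difficulty lies in showing that the list is complete. In \cite{BKS} more than thirty curves are excluded by machine. For most of them one splits the Jacobian, finds the field of definition of its endomorphisms, computes the canonical ideal from $q$-expansions and searches for its symmetries. Others are excluded with Cremona's tables, with the classification of trigonal quotients, or with the main theorems of \cite{Ba1,Jeon,BGK}.

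Our proof uses none of these. It rests on one statement, Proposition \ref{z}: a bielliptic curve of genus at least $5$, with a suitable involution $w$, has a second involution $z$ which is defined over $\Q$ and commutes with everything that commutes with $w$. We do not ask that $z$ be bielliptic, and so the field of definition of the bielliptic involutions never has to be found. Two parity conditions follow.
\begin{itemize}
\item $z$ pairs off the Galois orbits of odd length among the fixed points of $w$. These lengths are governed by class numbers.
\item $z$ enlarges a known Klein four-group to $(\Z/2)^3$. This group also acts on a modular curve of lower level, the normalization of a bad fibre, whose genus must then be odd.
\end{itemize}
These conditions and the usual counts of fixed points remove most candidates. For the rest we reduce modulo a prime or compare divisors with the cusps.

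Several ingredients are borrowed. The division into cases according to $X_0^*(N)$, the bielliptic involutions themselves, the use of \cite{FH} for subgroups of index $4$, and the outline of Section \ref{nonsub} come from \cite{BKS}. Proposition \ref{z} builds on the study of genus $5$ in \cite{KMV} and \cite[\S4.2]{BKS}. Corollary \ref{tests}(a) goes back to \cite{Sch,JKS}, and part (d) is a variant of a criterion in \cite[\S4.1]{BKS}. Cubic orbits of CM points were used against hyperellipticity in \cite[Proposition 6]{FH}, following \cite{Ha97}; see \cite{AH} for a recent extension. Bounding automorphisms by an irreducible stable fibre is the method of \cite{BH}, and counting supersingular points is due to Ogg \cite{Ogg}.

\begin{rem}
The argument is still a finite case analysis. Like that of \cite{BKS}, it relies on the earlier classifications quoted in Theorem \ref{levels}, some of which were obtained by computer. No result of \cite{BKS} is assumed. The condition $W\neq B(N)$ is a standing convention of that paper.
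\end{rem}

\section{Notation}

\begin{itemize}
\item[(i)] Points and automorphisms are taken over an algebraic closure. We write $g(X)$ for the genus, $K_X$ for a canonical divisor, $\sim$ for linear equivalence, and $g_N^*$ for the genus of $X_0^*(N)$. Subhyperelliptic means hyperelliptic or of genus at most $1$.

\item[(ii)] $\#(\sigma,X)$ is the number of fixed points of an automorphism $\sigma\neq1$, and $\#(1,X)=2-2g(X)$. If $\sigma$ has finite order and normalizes a finite group $H$, the Lefschetz formula gives
\begin{equation}\label{lef}
\#(\sigma,X/H)=\frac1{|H|}\sum_{\eta\in H}\#(\sigma\eta,X).
\end{equation}
In genus $g$, an involution is bielliptic if and only if it has $2g-2$ fixed points.

\item[(iii)] For $d\|N$ we put $\nu_N(d)=\#(w_d,X_0(N))$. These numbers are listed in Appendix A. The genera and numbers of fixed points quoted below follow from them by (\ref{lef}).

\item[(iv)] For $d>1$, $F_d\subset X_0^*(N)$ is the image of the fixed points of $w_d$. These sets are disjoint and Galois stable, and $|F_d|=2\nu_N(d)/|B(N)|$.

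\item[(v)] $h(D)$ is the class number of discriminant $D$, $\psi(N)=N\prod_{p|N}(1+1/p)$, and $S_k$ is the translation $\tau\mapsto\tau+1/k$.
\end{itemize}

\section{Selecting the levels}

\begin{teo}\label{levels}
In (a)--(d), let $N$ be neither square-free nor a prime power.
\begin{itemize}
\item[(a)] \cite{GL} $g_N^*=0$ exactly for $N=12,18,20,24,28,36,44,45,50,54,56,60,92$.
\item[(b)] \cite{GL} $g_N^*=1$ exactly for the levels in Theorem \ref{main}(1).
\item[(c)] \cite{Ha95,Ha97} $X_0^*(N)$ is hyperelliptic exactly for
\begin{gather*}
N=88,104,112,116,117,135,136,147,153,171,176,184,207,279,284,\\
N=168,180,198,204,252,276,315,380.
\end{gather*}
\item[(d)] \cite{BG2} If $N$ has at least three prime factors and $X_0^*(N)$ is bielliptic but not hyperelliptic, then $N$ is one of
\begin{gather*}
228,234,240,260,264,280,294,300,306,\\ 312,342,348,364,420,444,476,495,558.
\end{gather*}
\item[(e)] \cite{FH} Let $N$ be $102$, $138$, or a level in (b) or (c) with three prime factors. The only hyperelliptic curves $X_0(N)/W$ of genus at least $3$ with $|W|=4$ are $(120;5,24)$, $(126;9,7)$, $(126;9,14)$ and $(168;24,56)$.
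\end{itemize}
\end{teo}

We also note that $g_M^*>0$ for $M=58,102,130,138,190$ \cite{GL}.

\section{Criteria for bielliptic quotient curves}

\subsection{A rational involution}

We use three elementary facts without further comment.

First, point stabilizers in a tame group action are cyclic. So each of two distinct commuting involutions acts freely on the fixed points of the other. By the Hurwitz formula it also follows that, in characteristic $\neq2$, the group $(\Z/2)^3$ acts faithfully only on curves of odd genus.

Second, an involution of a genus one curve is a translation or a reflection $x\mapsto c-x$. So a Klein four-group acting faithfully on such a curve contains a translation of order $2$. In characteristic $0$ a reflection has four fixed points and quotient $\PP^1$.

Third, by Castelnuovo's inequality, a hyperelliptic curve of genus at least $4$ is not bielliptic, and one of genus $3$ has no map of degree $3$ to $\PP^1$.

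\begin{prop}\label{z}
Let $X$ be a curve over $\Q$ which is bielliptic of genus $g\geq5$. Let $w$ be an involution over $\Q$ that has fixed points and satisfies $g(X/w)\geq2$. Then there is an involution $z\neq w$, defined over $\Q$ and commuting with the centralizer of $w$, such that either
\begin{itemize}
\item[(i)] $z$ is bielliptic and induces a hyperelliptic involution on $X/w$, or
\item[(ii)] $g=5$, $z$ has no fixed points, and $X/z$ is hyperelliptic of genus $3$.
\end{itemize}
If $g\geq6$, then $z$ is the only bielliptic involution, and so is central in $\Aut(X)$.
\end{prop}

\begin{proof}
A bielliptic involution acts as $-1$ on a hyperplane of $H^0(X,\Omega^1)$. If $v_1\neq v_2$ are bielliptic, $u=v_1v_2$ therefore fixes a subspace of dimension at least $g-2$. The Hurwitz formula gives
$$g-1\geq\operatorname{ord}(u)\,(g-3).$$
Hence $g=5$, and $u$ is an involution without fixed points. In particular $v_1$ and $v_2$ commute. The curve $X/u$ has genus $3$, and it is hyperelliptic because $v_1$ acts as $-1$ on its differentials.

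Suppose that a bielliptic involution $v$ commutes with $w$, as is automatic for $g\geq6$. Then $w$ has a fixed point on $X/v$ and acts there as a reflection. So $v$ lifts the hyperelliptic involution of $X/w$. The other lift $vw$ is not bielliptic, since $v\cdot vw$ has fixed points. Thus $v$ is the only bielliptic involution commuting with $w$, and $z=v$ has the required properties.

Otherwise $g=5$, and conjugation by $w$ pairs off the bielliptic involutions. They are simultaneously diagonal on $H^0(X,\Omega^1)$, each with a single entry $+1$. So there are at most five, and the product of four of them would be a fifth. Hence there are exactly two, and we take their product for $z$.
\end{proof}

\begin{cor}\label{tests}
Let $X$ and $w$ be as in Proposition \ref{z}.
\begin{itemize}
\item[(a)] $X/w$ is hyperelliptic and $\#(w,X)\leq8$.
\item[(b)] The fixed points of $w$ form an even number of Galois orbits of each odd length.
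\end{itemize}
Suppose moreover that $w$ lies in a Klein four-group $G\subset\Aut(X)$.
\begin{itemize}
\item[(c)] Assume that $g(X/G)>0$ and, if $g=5$, that no element of $G$ has a hyperelliptic quotient of genus $3$. Then $\langle G,z\rangle\cong(\Z/2)^3$. In particular $g$ is odd.
\item[(d)] If $g\geq6$ and all three involutions of $G$ have fixed points, one of them is bielliptic.
\end{itemize}
\end{cor}

\begin{proof}
(a) If $g=5$, then $g(X/w)=2$ and $\#(w,X)=4$. Otherwise we are in case (i), and the fixed points of $w$ lie over four points of $X/z$.

(b) The involution $z$ acts freely on these points and commutes with the Galois group, so it preserves no orbit of odd length.

(c) The hypotheses exclude $z\in G$ in cases (i) and (ii) respectively.

(d) If $z\notin G$, then $G$ acts faithfully on the genus one curve $X/z$. An involution that acts there by translation has no fixed point on $X$.
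\end{proof}

\subsection{Reduction at a prime dividing the level once}

Let $p\|N$ and $W\leq B(N)$, and suppose that $X=X_0(N)/W$ has genus $g\geq2$. Put $W'=\{w_d\in W:p\nmid d\}$ and assume that $p$ is odd or $W'=1$. Let $C$ be the reduction of $X_0(N/p)/W'$ over $\overline\F_p$.

The curve $X_0(N)$ has a semistable model whose special fibre consists of two copies of $X_0(N/p)$ crossing at the supersingular points \cite[VI.6.9]{DR}. The involution $w_d$ exchanges the copies if $p|d$, and acts as $w_d$ on each of them otherwise. The quotient of a semistable curve by a finite group is semistable, and smooth points map to smooth points \cite[Proposition 10.3.48]{Liu}. So $X$ has a semistable fibre of the following form.
\begin{itemize}
\item If $W=W'$, it consists of two copies of $C$ crossing at the supersingular points.
\item If $W\neq W'$, it is irreducible with normalization $C$, and its nodes are supersingular.
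\end{itemize}
When this fibre is stable, all automorphisms of $X$ extend to it, and $\Aut(X)$ acts faithfully on it \cite[Theorem 1.11 and Lemma 1.12]{DM}. An irreducible nodal curve of arithmetic genus at least $2$ is stable. This proves:

\begin{lema}\label{red}
If $W\neq W'$, then $\Aut(X)$ acts faithfully on $C$ and preserves a set of $2(g-g(C))$ supersingular points. In particular, if $p$ is odd and $\Aut(X)\supset(\Z/2)^3$, then $g(C)$ is odd.
\end{lema}

\subsection{Modular involutions and their fixed points}

We recall the automorphisms coming from the normalizer of $\Gamma_0(N)$; see \cite[\S2]{FH} and \cite{Ba1,Ba2}.

Let $q\|N$ be a power of $2$ with $q\geq4$, and let $r\|N$ be odd. Then $S_2$ is an involution over $\Q$ commuting with $w_r$, and $X_0(N)/w_qS_2w_q=X_0(N/2)$. If $q=4$, then $\langle S_2,w_4\rangle$ is non-abelian of order $6$, with quotient $X_0(N/4)$. Its involutions are conjugate, so over $\Q$
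\begin{equation}\label{iso}
X_0(N)/\langle w_4,U\rangle\cong X_0(N/2)/U\qquad\text{for }U\leq B(N/4).
\end{equation}
If $q\geq8$, then $\langle S_2,w_q\rangle$ is dihedral of order $8$, the involution $V_2=S_2w_qS_2$ commutes with $B(N)$, and $X_0(N)/\langle S_2,w_qS_2w_q\rangle\cong X_0(N/4)$. Conjugation and (\ref{lef}) give
\begin{equation}\label{v2}
\begin{split}
\#(V_2w_r,X_0(N))&=\nu_N(qr),\\
\#(V_2w_{qr},X_0(N))&=\nu_N(r)-4\nu_{N/2}(r)+4\nu_{N/4}(r).
\end{split}
\end{equation}

Now let $9\|N$ and $r\|N/9$. Then $\langle S_3,w_9\rangle\cong A_4$, with quotient $X_0(N/9)$. Its involutions are $w_9$, $V_3=S_3w_9S_3^{-1}$ and $V_3w_9$. The last two are Galois conjugate, so $V_3$ is defined over $\Q$ on $X_0(N)/W$ when $w_9\in W$. If $r\equiv1\bmod3$, then $w_r$ commutes with $S_3$, whence
\begin{equation}\label{v3}
\#(V_3w_r,X_0(N))=\#(V_3w_{9r},X_0(N))=\nu_N(9r).
\end{equation}
If $r\equiv2\bmod3$, then $w_r$ inverts $S_3$ and $V_3w_rV_3=w_{9r}$. In that case $V_3w_r$ and $V_3w_{9r}$ have square $w_9$, so they have no fixed points if $\nu_N(9)=0$.

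With these formulas one checks the involutions in Appendix B. Together with Theorem \ref{levels}(b), this shows that {\it all curves in Theorem \ref{main} are bielliptic}.

\begin{lema}\label{cm}
Let $d\|N$ and $d>1$.
\begin{itemize}
\item[(a)] If $-d$ is a square modulo $N/d$, then $w_d$ has a fixed point. If $d=4$, it fixes the rational cusp $1/2$.
\item[(b)] Let $d>4$ and $F_d\neq\emptyset$. An odd prime divides the length of some Galois orbit in $F_d$ if and only if it divides $h(-4d)$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Write $dx^2+1=yN/d$. The matrix $\left(\begin{smallmatrix}dx&-1\\Ny&-dx\end{smallmatrix}\right)$ represents $w_d$. It fixes a root of the primitive form $Ny\tau^2-2dx\tau+1$, of discriminant $-4d$. The cusp $1/2$ is the only one of denominator $2$, and $w_4$ preserves that denominator.

(b) For $d>4$ the condition in (a) is also necessary. The fixed points are elliptic curves with an endomorphism $\sqrt{-d}$ that preserves the level structure \cite{Ogg}. So they are defined over the ring class field $H_d$ of $\Z[\sqrt{-d}]$, which has degree $2h(-4d)$. The point found in (a) has a $j$-invariant of degree $h(-4d)$. Dividing by the $2$-group $B(N)$ does not change the odd part of the degree of a point.
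\end{proof}

From now on $N$ and $W$ satisfy the hypotheses of Theorem \ref{main}. We put $X=X_0(N)/W$, $g=g(X)$ and $Y=X_0^*(N)$. In Sections \ref{zero}--\ref{nonsub} we suppose that $X$ is not listed in the theorem but has a bielliptic involution $v$, with quotient $E=X/v$, and we derive a contradiction.

\section{Quotient curves with $g_N^*=0$}\label{zero}

For $N=12,18,20,24,36$ the genus of $X_0(N)$ is at most $1$. At the other levels of Theorem \ref{levels}(a) there are four unlisted curves of genus at least $2$. The curves $(60;12)$ and $(92;4)$ have genus $4$ and $5$, with hyperelliptic involutions $w_{15}$ and $w_{23}$, so they are not bielliptic.

The other two have genus $2$. There $v$ and the hyperelliptic involution generate a Klein four-group. We apply Lemma \ref{red} with $g(C)=1$, so this group contains a translation $t$ of $C$ of order $2$.

\begin{itemize}
\item $X=(54;2)$, $p=2$. The curve $C$ is the reduction of $X_0(27)$, which has $j=0$. It is supersingular, and so has no point of order $2$.

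\item $X=(60;5,12)$, $p=3$. Here $C$ is the reduction of $X_0(20)/w_5$, and $t$ exchanges two supersingular points. On the elliptic curve $X_0(20)$ the involution $w_5$ has no fixed points, and $S_2w_4$ is a translation because it has order $3$ and is defined over $\Q$. They keep their orders modulo $3$, since the cusps stay distinct. By the mass formula $X_0(20)$ has $2\psi(20)/12=6$ supersingular points. So $C$ has three, and they form a coset of a group of order $3$. No two of them differ by a point of order $2$.
\end{itemize}

\section{Quotient curves with $g_N^*=1$}\label{one}

All subgroups of index $2$ are listed. So $N$ has three prime factors and $X=(N;d)$ with $d\neq N$. By Appendix A we have $g\geq5$ and $g(X/w_N)\geq2$, and Corollary \ref{tests} applies with $w=w_N$. By part (a), $X/w_N$ has genus $2$ or appears in Theorem \ref{levels}(e). This leaves the levels $84$ and $90$ and seven other curves.

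On $(120;8)$, $(126;2)$, $(140;4)$ and $(156;4)$ the involution $w_N$ has at least $12$ fixed points, contradicting part (a).

The curve $(120;5)$ has genus $9$, and each of $w_{24}$, $V_2w_8$, $V_2w_3$ has $8$ fixed points on it. This contradicts part (d).

For the other curves, part (c) applies to $G=B(N)/W$; in genus $5$ its hypothesis holds by Theorem \ref{levels}(e). So $g$ is odd, which excludes the genus $6$ curves $(84;d)$ for $d=7,21,28$, $(90;d)$ for $d=2,10,18$, and $(156;39)$. Lemma \ref{red} excludes the rest:
$$\begin{array}{|l|c|c|c|}\hline
X&p&C&g(C)\\ \hline
(84;3),\ (84;12)&3&X_0(28)&2\\
(90;5),\ (90;45)&5&X_0(18)&0\\
(126;14)&7&X_0(18)&0\\
(140;35)&5&X_0(28)&2\\ \hline
\end{array}$$

\section{Quotient curves with $X_0^*(N)$ hyperelliptic}

If $W$ has index $4$, then $X/w_N$ is a double cover of $Y$. So it has genus at least $3$, and it is hyperelliptic by Corollary \ref{tests}(a). This contradicts Theorem \ref{levels}(e), because $w_{168}\notin\langle w_{24},w_{56}\rangle$.

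Hence $X\to Y$ has degree $2$. Let $w$ be its involution, and let $\iota$ be the hyperelliptic involution of $Y$. As a Galois set, the fixed locus of $w$ is the branch locus
$$R=\bigcup_{w_d\notin W}F_d,\qquad\text{and}\qquad g=2g_N^*-1+|R|/2.$$
The curve $(168;24,56)$ is hyperelliptic of genus $4$, hence not bielliptic. The genus $4$ curve $(88;8)$ is treated in Lemma \ref{l88}. In all other cases $R\neq\emptyset$ and $g\geq5$, so Proposition \ref{z} applies.

\subsection{Curves discarded by the general criteria}

We go through the four parts of Corollary \ref{tests}.

\medskip\noindent{\bf (a)} We have $|R|>8$ for $(184;8)$, $(279;9)$, $(279;31)$, $(284;4)$, $(204;4,3)$, $(380;4,5)$, $(380;4,19)$, and for $N=276$ when $w_{23}\notin W$.

\medskip\noindent{\bf (b)} The next table shows all sets $F_d$ with at least three points that can lie in $R$.
$$\begin{array}{|c|l|l|}\hline
N&\text{condition}&(d,\ |F_d|,\ h(-4d))\\ \hline
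147&\text{none}&(147,4,6)\\
284&W=\langle w_{71}\rangle&(284,7,14)\\
276&w_{23}\in W,\ w_4\notin W&(92,3,6),\ (276,4,16)\\
204&w_4\notin W&(51,3,6),\ (204,3,12),\ (68,4,8)\\
380&w_4\notin W&(19,3,3),\ (76,3,6),\ (95,12,8),\ (380,4,16)\\
198&w_9\notin W&(11,3,3),\ (99,3,6)\\
315&w_9\notin W&(35,4,6),\ (315,4,12)\\ \hline
\end{array}$$
In each row, exactly one $w_d$ for which $h(-4d)$ is not a power of $2$ lies outside $W$. By Lemma \ref{cm}(b), $R$ contains exactly one orbit of length $3$ (of length $7$ if $N=284$), which is impossible.

\medskip\noindent{\bf (c)} For $(116;4)$, $(204;4,17)$, $(380;4,95)$, $(204;4,51)$ and $(276;4,23)$, write $X\cong X_0(N/2)/U$ by (\ref{iso}) and take $G=B(N/2)/U$. Then $X/G=X_0^*(N/2)$ has positive genus. The first three curves have even genus $6$. The last two are $(102;51)$ and $(138;23)$, of genus $5$, where Theorem \ref{levels}(e) supplies the extra hypothesis. They contradict Lemma \ref{red} at $p=17$ and $p=23$, since $X_0(6)$ has genus $0$.

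\medskip\noindent{\bf (d)} Take $G=\langle w,V_2\rangle$ on the left of the next table and $G=\langle w,V_3\rangle$ on the right. The numbers of fixed points of the three involutions are never $0$ or $2g-2$.
$$\begin{array}{|l|c|l||l|c|l|}\hline
X&g&\text{fixed points}&X&g&\text{fixed points}\\ \hline
(104;13)&6&6,6,6&(117;13)&6&6,6,6\\
(112;16)&6&6,2,2&(171;19)&9&8,8,8\\
(136;17)&8&6,6,10&(252;4,7)&9&8,8,8\\
(176;11)&10&6,6,14&(252;9,28)&9&8,4,12\\
(168;3,7)&7&8,8,4&(252;7,36)&9&8,8,8\\
(168;8,21)&6&6,6,6&(252;28,36)&7&4,8,8\\ \hline
\end{array}$$

There remain $(88;8)$, $(116;29)$, the levels $135$, $153$, $180$, $207$, and the levels $198$, $315$ with $w_9\in W$.

\subsection{Curves discarded by reduction}

If $N$ is odd and $g\geq6$, then $E$ is an elliptic curve over $\Q$ with good reduction at $2$. We recall the two possibilities \cite[\S1.11]{Se}. If the reduction is ordinary, $E(\Q_2)$ has a point of order $2$, and $|E(\F_4)|=8$ because the trace of Frobenius is $\pm1$. If it is supersingular, each point of order $2$ generates a ramified cubic extension of $\Q_2$.

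\begin{lema}
$N$ is not $135$ or $207$.
\end{lema}

\begin{proof}
Here $g\geq6$ and $F_N\subset R$. We have $h(-4N)=h(-N)=6$, so $H_N$ is also the ring class field of discriminant $-N$. The prime $2$ splits in $\Q(\sqrt{-N})$. A prime above it has order $6$ in the class group, since $2^{n+2}=x^2+Ny^2$ has no solution with $y\neq0$ and $n<6$. Hence $2$ is inert in every cubic subfield of the dihedral field $H_N$.

By Lemma \ref{cm}, $w$ fixes a point of $X(H_N)$ of degree divisible by $3$. So the four fixed points of $w$ on $E$ are three conjugate points and one rational point. With the latter as origin, $E$ has a point of order $2$ over a cubic field in which $2$ is inert. Neither type of reduction allows this.
\end{proof}

\begin{lema}
$N$ is not $198$ or $315$.
\end{lema}

\begin{proof}
We may assume $w_9\in W$. By (\ref{iso}) we have $(198;9,11)\cong X_0^*(396)$, which is not bielliptic by Theorem \ref{levels}(c),(d). The other five curves have $g\geq7$. The involution $V_3$ has two fixed points on $X_0^*(198)$ and none on $X_0^*(315)$, so $g(Y/V_3)>0$. By Corollary \ref{tests}(c), $\langle w,V_3\rangle$ acts faithfully on $E$. One of its elements is therefore a translation of order $2$ defined over $\Q$.

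This translation acts freely on the four fixed points of $w$ on $E$, so none of them has degree $3$. Thus $R$ contains no point of degree divisible by $3$. By Lemma \ref{cm}(b) this forces $w_{11}\in W$ or $w_{35}\in W$, and leaves only $X=(315;9,35)$.

Since $E$ has a rational point of order $2$, it is ordinary at $2$, and $|X(\F_4)|\leq2|E(\F_4)|=16$. On the other hand, $X_0(315)(\F_4)$ contains at least $\psi(315)/12=48$ supersingular points \cite{Ogg}. It also contains the $16$ cusps, which are defined over $\Q(\sqrt{-3})$. The fixed points of $w_{35}$ reduce to supersingular points, because $2$ is inert in $\Q(\sqrt{-35})$. So $W$ does not act freely on these $64$ or more points, and $|X(\F_4)|>16$.
\end{proof}

\begin{lema}\label{l88}
$X$ is not $(88;8)$.
\end{lema}

\begin{proof}
The stable fibre at $11$ consists of two copies of the line $X_0(8)/w_8$ meeting in $g+1=5$ nodes. After conjugating $v$, we may assume that $v$, $w$ and $V_2$ lie in one $2$-group. They then fix a common node.

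If an involution preserves the two lines, the quotient fibre has at least three nodes, and so has genus at least $2$. If it exchanges them, the genus of the quotient is the number of pairs of nodes that it swaps. So $v$ and $w$ both exchange the lines, and they swap one and two pairs respectively. Hence $vw$ acts on each line as a M\"obius transformation inducing an odd permutation of the nodes. This permutation is a $4$-cycle, since otherwise its cube would be a transposition, with three fixed points.

Choose a coordinate $x$ on $X_0(8)$ over $\overline\F_{11}$ in which the dihedral group $\langle S_2,w_8\rangle$ acts by $x\mapsto i^kx^{\pm1}$, with $w_8(x)=1/x$. Here $i^2=-1$. There are $10\psi(8)/12=10$ supersingular points, and $w_8$ fixes none of them because there are five nodes. So they consist of $0$, $\infty$ and one free orbit $x^4+x^{-4}=c$. In the coordinate $t=x+1/x$, the nodes are $\infty$ and the four distinct roots of
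$$t^4-4t^2+2-c.$$
As $V_2(t)=-t$, the common fixed node is $\infty$. The roots have sum $0$, so $vw$ acts by $t\mapsto\pm it$. This changes the sign of the sum of their squares. But that sum is $8\neq0$.
\end{proof}

\subsection{Curves discarded by means of the cusps}

\begin{lema}
$X$ is not $(116;29)$.
\end{lema}

\begin{proof}
Here $g=7$, so $v$ commutes with $\langle S_2,w_4\rangle$. Identify $Y$ with $X_0(58)/w_{29}$. Then $\iota$ permutes the fibres of the degree $3$ map
$$Y\longrightarrow X/\langle S_2,w_4\rangle=X_0(29)/w_{29}\cong\PP^1.$$
One fibre is $D=c+2c'$, where $c$ and $c'$ are the two cusps of $Y$. So $2D\sim D+\iota D\sim3K_Y$. The involution $w_2$ of level $58$ exchanges the cusps, so also $2(c'+2c)\sim3K_Y$. Subtracting gives $2c\sim2c'$, and therefore $\iota$ fixes both cusps. But one of them lies in $F_4\subset R$, on which $\iota$ acts freely.
\end{proof}

\begin{lema}
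$N$ is not $153$.
\end{lema}

\begin{proof}
The curve $T=X_0(153)/\langle w_9,V_3\rangle$ has genus $3$. It is a cyclic triple cover of the elliptic curve $X_0(17)$, with group $\langle S_3\rangle$, ramified exactly at its two cusps $c_1,c_2$. Suppose that $T$ is hyperelliptic. Then $S_3$ fixes two fibres of $T\to\PP^1$ pointwise, so these are $2c_1$ and $2c_2$. This is impossible, since the difference of the cusps of $X_0(17)$ has order $4$. So $T$ is not hyperelliptic. Corollary \ref{tests}(a), applied to $V_3$, now excludes $(153;9)$.

Let $X=(153;17)$, of genus $6$. Then $\iota$ acts freely on $R=F_9\cup F_{153}$. The set $F_9$ has two points. The four points of $F_{153}$ are conjugate, as $\nu_{153}(153)=h(-612)=8$. So $\iota$ preserves both sets, and as divisors
$$F_9\sim K_Y,\qquad F_{153}\sim2K_Y.$$

The fixed points of $w_{17}$ and $w_{153}$, which $V_3$ interchanges, give four fixed points of $w_{17}$ on $T$. There are no others because $T$ is not hyperelliptic. So $A=T/w_{17}=Y/V_3$ has genus $1$, and $V_3w_{17}$ has no fixed point on $X_0(153)$. Take the unique cusp of $A$ as origin, and let $\kappa\in A$ be the sum of the image of $K_Y$.

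The set $F_{153}$ maps bijectively onto the branch locus of $T\to A$. The ramification divisor of that map is equivalent to $K_T\sim2c_1+2c_2$. Hence $2\kappa=0$. The set $F_9$ maps to a single non-cuspidal point $P$, so $2P=\kappa$. The branch points $Q,Q'$ of $Y\to A$ satisfy $Q+Q'=\kappa$. Finally, the twelve fixed points of $w_9$, $V_3$ and $V_3w_9$ form one orbit of $\langle S_3,w_9,w_{17}\rangle$. So $P,Q,Q'$ form a fibre of the degree $3$ map $A\to X_0(17)/w_{17}\cong\PP^1$, and $P+\kappa=0$. These relations give $\kappa=2P=-2\kappa=0$. Thus $P$ is the cusp, a contradiction.
\end{proof}

\begin{lema}
$N$ is not $180$.
\end{lema}

\begin{proof}
If $w_4\in W$, then $X$ is isomorphic to $(90;5)$ or $(90;45)$, which were excluded in Section \ref{one}. So let $w_4\notin W$. The non-empty sets $F_d$ are $F_4$, $F_{20}$, $F_{36}$ and $F_{180}$, with two points each.

On the genus $2$ curve $Y\cong X_0(90)/\langle w_9,w_5\rangle$, the Klein four-group $\langle w_2,V_3\rangle$ permutes the four cusps simply transitively. It contains $\iota$, because the genus is even. Also $V_3\neq\iota$, since $V_3$ has two fixed points. As $V_3$ commutes with $w_4$, we get $F_4=\{c,V_3c\}$ for a rational cusp $c$, and $\iota c\notin F_4$.

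The other sets $F_d$ contain no rational point. Indeed, the eight fixed points of $w_{180}$ are conjugate since $h(-720)=8$, and $F_{20}=V_3F_{180}$. At a fixed point of $w_{36}$, the subgroup of order $5$ singles out one of the two eigenvalues of $\sqrt{-36}$. So its field of definition contains $\sqrt{-1}$ and has degree $2h(-144)=8$, and these eight points are conjugate too.

Let $\bar z$ be the involution of $Y$ induced by the $z$ of Proposition \ref{z}. It acts freely on $R$, so it exchanges the two rational points $c$ and $V_3c$. Then $\bar zV_3$ fixes both. It acts on the tangent line at $c$ by a rational root of unity, so its order is at most $2$. If it were an involution, it would differ from $\iota$ and have exactly two fixed points, and $\iota$ would preserve $F_4$. Hence $\bar z=V_3$.

So we are in case (ii) of Proposition \ref{z}, and $|R|=4$. Since $V_3$ preserves $R$ and exchanges $F_{20}$ with $F_{180}$, we get $R=F_4\cup F_{36}$, that is, $X=(180;9,20)$. The lifts of $\bar z$ are $V_3$ and $V_3w_4$, and the second has fixed points by (\ref{v3}). Thus $X/V_3$ is hyperelliptic of genus $3$. But it maps with degree $3$ onto $X_0(20)/w_{20}\cong\PP^1$.
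\end{proof}

\section{Quotient curves with $X_0^*(N)$ not subhyperelliptic}\label{nonsub}

Now $g\geq5$. Every $w_d$ with a fixed point lies in $W$. Otherwise $X/w_d$ would be hyperelliptic by Corollary \ref{tests}(a), and its quotient $Y$ would be subhyperelliptic. In particular $\langle w_N\rangle\subsetneq W\subsetneq B(N)$, so $N$ has at least three prime factors.

The image of a bielliptic curve under a finite map is bielliptic or subhyperelliptic \cite[Proposition 1]{HS}. So $N$ appears in Theorem \ref{levels}(d). For each $d$ in the following table, $w_d$ has a fixed point by Lemma \ref{cm}(a).
$$\begin{array}{|c|l||c|l||c|l||c|l|}\hline
N&d&N&d&N&d&N&d\\ \hline
228&3,4&280&40,56&342&2,18&444&3,4\\
234&9,117&294&98,147&348&4,116&476&4,68\\
240&15,80&306&2,9&364&4,52&495&11,99\\
264&8,24&312&39,104&420&4,20,35&558&62,279\\ \hline
\end{array}$$
Together with $w_N$ these involutions generate $B(N)$. So $N$ is $260$ or $300$, and $W=\langle w_4,w_N\rangle$. By (\ref{iso}), $X$ is $(130;65)$ or $(150;75)$. The second curve was excluded in Section \ref{one}. The first has genus $7$, and $w_2$ has four fixed points on it. Corollary \ref{tests}(c) with $G=B(130)/\langle w_{65}\rangle$ contradicts Lemma \ref{red} at $p=13$, since $X_0(10)$ has genus $0$.

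This completes the proof of Theorem \ref{main}.\qed

\section{Quadratic points}

For completeness we deduce the second theorem of \cite{BKS}, by the argument of \cite[\S10]{BKS}. It concerns ranks, and only here do we consult Cremona's tables \cite{Cre}.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, $X$ has infinitely many quadratic points over $\Q$ if and only if $N=99$ or $X$ is one of the hyperelliptic curves determined in \cite{Ha95,FH}.
\end{cor}

\begin{proof}
A non-hyperelliptic $X$ has infinitely many quadratic points exactly when it is a double cover, over $\Q$, of an elliptic curve $E$ of positive rank \cite[Theorem 2.14]{Ba3}. This holds for $N=99$, as $X_0^*(99)$ has rank $1$.

Conversely, the conductor $M$ of such an $E$ divides a level $N$ of Theorem \ref{main}. If $M=N$, the optimal modular degree divides $2|W|$, and the tables leave only $N=99$. If $M<N$, they leave $(N,M)=(171,57)$, $(176,88)$, $(184,92)$, all with $|W|=2$. For $p=2,3,3$ respectively one has $|E(\F_{p^2})|=5,7,7$. Counting supersingular points and cusps requires $(p-1)\psi(N)/12<4|E(\F_{p^2})|$, but the left side is $20,48,48$.
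\end{proof}

\appendix

\section{Numbers of fixed points}

The classical formula for $\nu_N(d)$ (see \cite{Ogg,Ogg2}) can be put as follows. Let $m=N/d$ have $k$ odd prime factors. For $d>4$ we have $\nu_N(d)=0$ unless $-d$ is a square modulo $m$, and in that case $\nu_N(d)=2^ke\,h(-4d)$, where
\begin{itemize}
\item $e=1$ if $d\not\equiv3\bmod4$;
\item $e=4/3$ or $2$ if $d\equiv3\bmod8$, according as $m$ is odd or even;
\item $e=2,4,6,8$ if $d\equiv7\bmod8$, according as $\gcd(m,8)=1,2,4,8$.
\end{itemize}
For $d=2,3,4$, count $2^k$ for each entry of $(-1,-2)$, $(-3,-3)$, $(-4)$ respectively that is a square modulo $m$. For $d=4$ add the number of cusps of $X_0(m)$.

The table gives the genus $g_N$ of $X_0(N)$ and the non-zero values $d{:}\,\nu_N(d)$ with $d>1$. At the non-square-free levels it agrees with the genera in \cite[Appendix A]{BKS}.

{\small
$$\begin{array}{|c|c|l||c|c|l|}\hline
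N&g_N&d{:}\,\nu_N(d)&N&g_N&d{:}\,\nu_N(d)\\ \hline
22&2&2{:}2,\ 11{:}6,\ 22{:}2&284&34&4{:}2,\ 71{:}42,\ 284{:}14\\
28&2&4{:}2,\ 7{:}6,\ 28{:}2&30&3&5{:}4,\ 6{:}4,\ 15{:}8,\ 30{:}4\\
44&4&4{:}2,\ 11{:}6,\ 44{:}6&42&5&3{:}4,\ 6{:}4,\ 14{:}8,\ 21{:}4,\ 42{:}4\\
45&3&5{:}4,\ 9{:}4,\ 45{:}4&60&7&4{:}4,\ 15{:}12,\ 20{:}8,\ 60{:}4\\
50&2&2{:}2,\ 25{:}2,\ 50{:}6&84&11&3{:}4,\ 4{:}4,\ 12{:}4,\ 84{:}8\\
54&4&2{:}2,\ 27{:}6,\ 54{:}6&90&11&5{:}4,\ 9{:}4,\ 45{:}4,\ 90{:}8\\
56&5&7{:}8,\ 56{:}8&120&17&15{:}16,\ 24{:}8,\ 120{:}8\\
88&9&8{:}4,\ 88{:}4&126&17&14{:}8,\ 63{:}16,\ 126{:}8\\
92&10&4{:}2,\ 23{:}18,\ 92{:}6&130&17&2{:}4,\ 10{:}4,\ 26{:}12,\ 65{:}8,\ 130{:}4\\
104&11&104{:}12&132&19&4{:}4,\ 11{:}12,\ 44{:}12,\ 132{:}8\\
112&11&7{:}8,\ 112{:}4&140&19&4{:}4,\ 20{:}8,\ 35{:}12,\ 140{:}12\\
116&13&4{:}4,\ 116{:}12&150&19&6{:}4,\ 50{:}12,\ 75{:}12,\ 150{:}8\\
117&11&9{:}4,\ 117{:}8&156&23&3{:}4,\ 4{:}4,\ 12{:}4,\ 39{:}24,\ 156{:}8\\
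135&13&5{:}4,\ 135{:}12&168&25&24{:}8,\ 56{:}16,\ 168{:}8\\
136&15&8{:}4,\ 136{:}8&180&25&4{:}8,\ 20{:}8,\ 36{:}8,\ 180{:}8\\
147&11&3{:}4,\ 147{:}8&198&29&2{:}4,\ 11{:}12,\ 18{:}4,\ 99{:}12,\ 198{:}8\\
153&15&9{:}4,\ 17{:}8,\ 153{:}8&204&31&4{:}4,\ 51{:}12,\ 68{:}16,\ 204{:}12\\
171&17&171{:}16&220&31&4{:}4,\ 11{:}12,\ 44{:}12,\ 55{:}24,\ 220{:}8\\
176&19&176{:}12&252&37&4{:}8,\ 63{:}24,\ 252{:}8\\
184&21&23{:}24,\ 184{:}8&276&43&4{:}4,\ 23{:}36,\ 92{:}12,\ 276{:}16\\
207&21&23{:}12,\ 207{:}12&315&41&5{:}8,\ 35{:}16,\ 45{:}8,\ 315{:}16\\
279&29&279{:}24&380&55&4{:}4,\ 19{:}12,\ 76{:}12,\ 95{:}48,\ 380{:}16\\ \hline
\end{array}$$}

Formula (\ref{v2}) gives the following non-zero values $d{:}\,\#(V_2w_d,X_0(N))$.
$$\begin{array}{|c|l||c|l|}\hline
56&7{:}8&136&1{:}4,\ 8{:}4,\ 17{:}8,\ 136{:}16\\
104&8{:}4,\ 13{:}12,\ 104{:}8&168&3{:}8,\ 7{:}16,\ 21{:}8,\ 168{:}16\\
112&7{:}4,\ 16{:}4&176&11{:}12,\ 16{:}4,\ 176{:}24\\
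120&3{:}8,\ 15{:}8,\ 40{:}16&&\\ \hline
\end{array}$$

\section{Table of bielliptic involutions}

By (\ref{lef}), (\ref{v2}) and (\ref{v3}), each involution below has $2g-2$ fixed points on the curves in its row. For $S_2$ one notes instead that the quotient is isomorphic to $X_0(N/2)/W$, of genus $1$. The isomorphisms are those of (\ref{iso}), and in those rows the involution acts at level $N/2$.
$$\begin{array}{|l|l|}\hline
\text{Curves}&\text{Involution}\\ \hline
(60;3),\ (60;4),\ (60;20)&w_5\\
(60;5)&w_3\\
(88;11),\ (112;7),\ (120;15),\ (184;23)&S_2\\
(56;8),\ (104;8),\ (136;8),\ (176;16)&V_2w_N\\
(168;8,3),\ (168;8,7),\ (168;3,56),\ (168;7,24)&V_2w_N\\
(120;24)&V_2w_{40}\\
(90;9),\ (117;9),\ (171;9)&V_3w_N\\
(126;9),\ (126;63),\ (252;9,7)&V_3w_7\\ \hline
(44;4)\cong X_0(22),\quad (60;4,3)\cong(30;3)&w_2\\
(84;4)\cong X_0(42)&w_{14}\\
(180;4,9)\cong(90;9)&V_3w_{90}\\
(252;4,9)\cong(126;9),\quad(252;4,63)\cong(126;63)&V_3w_7\\ \hline
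\end{array}$$

\end{document}
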